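# Behavioral Metrics via Metric Quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lifting $\overline F$ of a set functor $F$ to pseudometric spaces equips the final $F$-coalgebra with a behavioral distance. Baldan, Bonchi, Kerstan and König proved that this yields the final $\overline F$-coalgebra and that the distance can be computed on any given coalgebra. Under further hypotheses they also proved that it vanishes exactly on behaviorally equivalent states.

We give short proofs of all three theorems. The first two follow from one-line inductions. For the third we replace the transfinite argument along the final chain by a single quotient. The new proof assumes only that $\overline F$ preserves metrics, so preservation of isometries can be dropped. We also show that the remaining hypothesis is necessary once states may carry labels.

**Keywords:** behavioral metric, functor lifting, metric quotient, final coalgebra

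## 1 Introduction

When a system carries probabilities or weights, a small change in the data may destroy behavioral equivalence. It is then more informative to measure how far apart two behaviors are. Such a measurement should still recognize equivalence: distance $0$ should mean equal behavior.

Baldan, Bonchi, Kerstan and König [BBKK14] developed a coalgebraic theory of these distances. Its input is a functor $F$ on sets, together with a lifting $\overline F$ to pseudometric spaces. Its output is a pseudometric $d_\theta$ on the final $F$-coalgebra, obtained by fixed-point iteration. The three theorems of that paper, all in its Section 6, answer the following questions.

- *Is the distance canonical?* It turns the final $F$-coalgebra into the final $\overline F$-coalgebra. The original proof introduces an auxiliary chain and runs two transfinite inductions. One induction with one case is enough (Theorem 3.3).
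- *Can it be computed on the system at hand?* It can if $\overline F$ preserves isometries. Here we only condense the original argument (Theorem 3.4).
- *Does distance $0$ imply equal behavior?* In [BBKK14] the answer is positive provided that $\overline F$ preserves isometries and metrics and the final chain of $F$ converges. We prove it from preservation of metrics alone (Theorem 4.2).

The main simplification concerns the last question. The existing proof puts a metric on every stage of the final chain and checks that limit stages remain separated. It then shows by transfinite induction that the projections onto the stages are isometries, and finally aligns the convergence ordinals of two chains.

None of these steps is needed. Identify the states at distance $0$, obtaining a metric space $Q$. By hypothesis $FQ$ is a metric space too. The transition map followed by the projection to $FQ$ is nonexpansive, so it agrees on identified states. Thus $Q$ is a quotient coalgebra, and a final coalgebra has no proper quotient.

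Section 2 fixes notation, Section 3 treats the first two questions and Section 4 the third. The proofs, which use no outside results, are collected in Appendix P.

## 2 Preliminaries, Notation & Liftings

Throughout, $F$ is an endofunctor on $\mathbf{Set}$. A *coalgebra* is a map $\alpha\colon X\to FX$. A *homomorphism* from $\alpha$ to $\beta\colon Y\to FY$ is a map $f\colon X\to Y$ with $\beta\circ f=Ff\circ\alpha$. Two states of $\alpha$ are *behaviorally equivalent* if some homomorphism out of $\alpha$ identifies them.

A coalgebra $\kappa\colon\Omega\to F\Omega$ is *final* if each $\alpha$ has exactly one homomorphism $[\![-]\!]_\alpha$ to it. Uniqueness gives $[\![-]\!]_\beta\circ f=[\![-]\!]_\alpha$ for every homomorphism $f$ from $\alpha$ to $\beta$. Hence, when $\kappa$ exists, $x$ and $y$ are behaviorally equivalent iff $[\![x]\!]_\alpha=[\![y]\!]_\alpha$.

Fix $\top\in(0,\infty]$. A *pseudometric* on $X$ is a symmetric map $d\colon X\times X\to[0,\top]$ that vanishes on the diagonal and obeys the triangle inequality. It is a *metric* if it vanishes only on the diagonal. We order pseudometrics pointwise. A pointwise supremum of pseudometrics is a pseudometric, the empty supremum being $0$.

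For $f\colon X\to Y$ and a pseudometric $e$ on $Y$, put $f^*e=e\circ(f\times f)$. The operation $f^*$ preserves suprema, and $(g\circ f)^*=f^*g^*$. A map $f\colon(X,d)\to(Y,e)$ is *nonexpansive* if $f^*e\le d$, and an *isometry* if $f^*e=d$. Pseudometric spaces and nonexpansive maps form the category $\mathbf{PMet}$.

**Definition 2.1 (Lifting).** A *lifting* of $F$ is an endofunctor $\overline F$ on $\mathbf{PMet}$ of the form $\overline F(X,d)=(FX,d^F)$ and $\overline Ff=Ff$. It *preserves isometries* if $Ff$ is an isometry whenever $f$ is. It *preserves metrics* if $d^F$ is a metric whenever $d$ is.

We fix an arbitrary lifting, for instance a Kantorovich or Wasserstein lifting from [BBKK14]. For a coalgebra $\alpha\colon X\to FX$ and a pseudometric $d$ on $X$, define
$$\Phi_\alpha(d)=\alpha^*(d^F).$$
An $\overline F$-coalgebra is then a coalgebra $\alpha$ with a pseudometric $d$ such that $\Phi_\alpha(d)\le d$. Morphisms of $\overline F$-coalgebras are the nonexpansive homomorphisms.

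If $f$ is a homomorphism from $\alpha$ to $\beta$, then $f^*\Phi_\beta(e)=\alpha^*(Ff)^*(e^F)$. Since $\overline F$ preserves nonexpansive maps, it follows that
$$f^*e\le d\quad\Longrightarrow\quad f^*\Phi_\beta(e)\le\Phi_\alpha(d).\tag{1}$$
The case $f=\mathrm{id}$ shows that $\Phi_\alpha$ is monotone. If $\overline F$ preserves isometries, then $(Ff)^*(e^F)=(f^*e)^F$, and so
$$f^*\Phi_\beta(e)=\Phi_\alpha(f^*e).\tag{2}$$

## 3 Fixed-Point Iteration & Final Coalgebra

We write the iteration of $\Phi_\alpha$ in the familiar form that treats all ordinals alike.

**Definition 3.1 (Distance Chain).** For a coalgebra $\alpha$ and an ordinal $j$, let
$$\mu^\alpha_j=\sup_{i<j}\Phi_\alpha(\mu^\alpha_i).$$
The chain *converges in $\theta$ steps* if $\mu^\alpha_\theta=\Phi_\alpha(\mu^\alpha_\theta)$.

The chain is increasing, because the index set of the supremum grows with $j$. As $\Phi_\alpha$ is monotone, we get $\mu^\alpha_0=0$ and $\mu^\alpha_{j+1}=\Phi_\alpha(\mu^\alpha_j)$. For a limit ordinal $j$ we get $\mu^\alpha_j=\sup_{i<j}\mu^\alpha_{i+1}=\sup_{i<j}\mu^\alpha_i$. So this is exactly the chain of [BBKK14]. It always converges: the pseudometrics on $X$ form a set, so the chain cannot increase strictly at every ordinal.

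**Lemma 3.2 (Comparison).** *Let $f$ be a homomorphism from $\alpha$ to $\beta$, and let $j$ be an ordinal.*

1. *If $\Phi_\alpha(d)\le d$, then $f^*\mu^\beta_j\le d$.*
2. *If $\overline F$ preserves isometries, then $f^*\mu^\beta_j=\mu^\alpha_j$.*

Part 1 with $f=\mathrm{id}$ shows that a fixed point reached by the chain is the least fixed point, and that the chain is constant from there on.

When $F$ has a final coalgebra $\kappa$, we abbreviate $\mu^\kappa_j$ to $d_j$ and let $\theta$ be any ordinal at which this chain has converged. The two parts of the lemma give the next two theorems.

**Theorem 3.3 (Final Coalgebra).** *If $\kappa\colon\Omega\to F\Omega$ is a final $F$-coalgebra, then $\kappa\colon(\Omega,d_\theta)\to(F\Omega,d_\theta^F)$ is a final $\overline F$-coalgebra.*

The *behavioral distance* on a coalgebra $\alpha$ is $\mathit{bd}(x,y)=d_\theta([\![x]\!]_\alpha,[\![y]\!]_\alpha)$.

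**Theorem 3.4 (Computing Distances).** *Suppose that $F$ has a final coalgebra and $\overline F$ preserves isometries. For every coalgebra $\alpha$, the chain $(\mu^\alpha_j)$ first converges at some $\zeta\le\theta$, and $\mathit{bd}=\mu^\alpha_\zeta$.*

## 4 Metric Quotients & Behavioral Equivalence

We turn to the meaning of distance $0$. The key statement involves neither ordinals nor a final coalgebra, and its proof is independent of Section 3.

**Proposition 4.1 (Zero Distance).** *If $\overline F$ preserves metrics, then states at distance $0$ in an $\overline F$-coalgebra are behaviorally equivalent.*

Behaviorally equivalent states of a final coalgebra are equal, so the main theorem follows.

**Theorem 4.2 (The Final Distance Is a Metric).** *Suppose that $F$ has a final coalgebra and $\overline F$ preserves metrics. Then $d_\theta$ is a metric. Consequently, in every coalgebra, $\mathit{bd}(x,y)=0$ iff $x$ and $y$ are behaviorally equivalent.*

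Preservation of isometries has disappeared from the hypotheses. The next example shows that this enlarges the class of liftings covered. It also shows that the same hypothesis cannot be removed from Theorem 3.4.

**Example 4.3 (Discrete Lifting).** Take $F=\mathrm{Id}$ and let $d^F$ be the discrete metric, with value $\top$ off the diagonal, whatever $d$ is (cf. [GHNSW23]). This lifting preserves metrics. It does not preserve the isometry from a two-point space with zero distance to a one-point space.

The final coalgebra is a singleton, so $\mathit{bd}=0$ on every coalgebra. However, for $\alpha=\mathrm{id}$ on $\{x,y\}$ we have $\mu^\alpha_j(x,y)=\top$ for all $j\ge1$.

A particular lifting may yield a metric $d_\theta$ without preserving metrics, for instance when $\Omega$ is a singleton. The hypothesis does become necessary if the conclusion is to survive the addition of state labels. For a metric space $(A,m)$, let $G_AX=A\times FX$ and $G_Af=\mathrm{id}_A\times Ff$. Lift this functor by
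$$d^{G_A}\big((a,t),(a',t')\big)=\max\{m(a,a'),\,d^F(t,t')\}.$$
If $\overline F$ preserves metrics, then so does $\overline{G_A}$, and Proposition 4.1 applies to it. The converse holds on nonempty spaces.

**Proposition 4.4 (Necessity).** *Let $(A,m)$ be a nonempty metric space such that $m^F$ is not a metric. Then some $\overline{G_A}$-coalgebra has two states at distance $0$ that are not behaviorally equivalent.*

## 5 Related and Future Work

The framework and the three theorems are due to Baldan, Bonchi, Kerstan and König [BBKK14]. They reappear as Theorems 6.2, 6.7 and 6.10 of the journal version [BBKK18], where the last is still proved along the final chain. Convergence of that chain follows from the existence of a final coalgebra, by a theorem of Adámek and Koubek [AK95]. Avoiding the chain therefore simplifies the proof, while the gain in generality comes from avoiding isometries.

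Hofmann and Nora [HN20] derive Theorem 3.3 from a more general result: coalgebras of a lifting to a topological category form a topological category over the underlying coalgebras. Their proof constructs initial lifts of cones and uses final structures along maps. A fibrational account, based on [HCKJ13], is sketched in the extended version of [BBKK14]. Lemma 3.2 is an elementary form of the comparison of chains that underlies the original proofs, and we claim no new idea for it.

The ingredients of Section 4 are classical. The metric quotient of a pseudometric space is a textbook construction. Equivalence relations whose quotient carries a coalgebra structure are the congruences of Aczel and Mendler [AM89], and final coalgebras are well known to have no proper quotients [Rut00].

The closest arguments we know are two-valued. Gorín and Schröder [GS13] prove soundness of bisimulations for separating sets of modalities by putting a coalgebra structure on a quotient. Marti and Venema [MV15] capture behavioral equivalence by lax extensions that preserve diagonals, a condition analogous to preservation of metrics. Levy [Lev11] relates quotients by similarity to final coalgebras.

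Our contribution is the observation that, for an arbitrary metric-preserving lifting, functoriality alone makes zero distance a congruence. We are not aware of an earlier proof of Theorem 4.2 along these lines, or of an earlier statement of it without preservation of isometries.

By Proposition 4.4, a weaker criterion would have to take the available labels into account. It would be interesting to find one that covers useful Kantorovich liftings which fail to preserve metrics.

## P Proofs

Each proof is preceded by a short reminder of the statement, marked ■.

### P.1 Fixed-Point Iteration & Final Coalgebra

**■ Lemma 3.2.** *For a homomorphism $f$ from $\alpha$ to $\beta$: (1) $\Phi_\alpha(d)\le d$ implies $f^*\mu^\beta_j\le d$; (2) if $\overline F$ preserves isometries, then $f^*\mu^\beta_j=\mu^\alpha_j$.*

*Proof.* Both parts are by induction on $j$. For Part 1, the induction hypothesis and implication (1) of Section 2 give
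$$f^*\mu^\beta_j=\sup_{i<j}f^*\Phi_\beta(\mu^\beta_i)\le\Phi_\alpha(d)\le d.$$
For Part 2, equation (2) of Section 2 and the induction hypothesis give
$$f^*\mu^\beta_j=\sup_{i<j}\Phi_\alpha(f^*\mu^\beta_i)=\sup_{i<j}\Phi_\alpha(\mu^\alpha_i)=\mu^\alpha_j.\qquad\square$$

**■ Theorem 3.3.** *With the pseudometric $d_\theta$, the coalgebra $\kappa$ is a final $\overline F$-coalgebra.*

*Proof.* It is an $\overline F$-coalgebra because $\Phi_\kappa(d_\theta)=d_\theta$. From any $\overline F$-coalgebra $(X,d,\alpha)$ there is exactly one homomorphism to $\kappa$, and it is nonexpansive by Lemma 3.2(1). $\square$

**■ Theorem 3.4.** *If $\overline F$ preserves isometries, then $(\mu^\alpha_j)$ converges to $\mathit{bd}$ in at most $\theta$ steps.*

*Proof.* Apply Lemma 3.2(2) to $f=[\![-]\!]_\alpha$. Since $d_{\theta+1}=d_\theta$, we get $\mu^\alpha_{\theta+1}=\mu^\alpha_\theta=f^*d_\theta=\mathit{bd}$. So the chain first converges at some $\zeta\le\theta$. It is constant from $\zeta$ on, hence $\mu^\alpha_\zeta=\mathit{bd}$. $\square$

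### P.2 Metric Quotients & Behavioral Equivalence

**■ Proposition 4.1.** *If $\overline F$ preserves metrics, then states at distance $0$ in an $\overline F$-coalgebra $(X,d,\alpha)$ are behaviorally equivalent.*

*Proof.* Let $q\colon X\to Q$ be the quotient by the equivalence relation $d(x,y)=0$. By the triangle inequality, $m(q(x),q(y))=d(x,y)$ is well defined. It is a metric on $Q$, and $q$ is nonexpansive. The composite
$$(X,d)\xrightarrow{\ \alpha\ }(FX,d^F)\xrightarrow{\ Fq\ }(FQ,m^F)$$
is thus a nonexpansive map into a metric space, so it takes equal values on states at distance $0$. Therefore $Fq\circ\alpha=\gamma\circ q$ for some $\gamma\colon Q\to FQ$. This says that $q$ is a homomorphism from $\alpha$ to $\gamma$. $\square$

**■ Theorem 4.2.** *If $\overline F$ preserves metrics, then $d_\theta$ is a metric, and $\mathit{bd}$ vanishes exactly on behaviorally equivalent pairs.*

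*Proof.* Since $\Phi_\kappa(d_\theta)=d_\theta$, Proposition 4.1 applies to $(\Omega,d_\theta,\kappa)$. So $d_\theta(x,y)=0$ implies $[\![x]\!]_\kappa=[\![y]\!]_\kappa$. By finality $[\![-]\!]_\kappa=\mathrm{id}$, whence $x=y$. The second claim now follows from the definition of $\mathit{bd}$. $\square$

**■ Proposition 4.4.** *If $(A,m)$ is a nonempty metric space and $m^F$ is not a metric, then some $\overline{G_A}$-coalgebra has inequivalent states at distance $0$.*

*Proof.* Choose $a_0\in A$ and distinct $t_1,t_2\in FA$ with $m^F(t_1,t_2)=0$. Let $X=A+\{x_1,x_2\}$, with inclusion $\iota\colon A\to X$. Define a pseudometric $d$ on $X$ to be $m$ on $A$, zero on $\{x_1,x_2\}$, and $\top$ between the two summands. Put $s_k=F\iota(t_k)$ for $k=1,2$. As $\iota$ is nonexpansive, $d^F(s_1,s_2)=0$.

Define $\alpha\colon X\to A\times FX$ by
$$\alpha(a)=(a,s_1)\quad\text{for }a\in A,\qquad\alpha(x_k)=(a_0,s_k).$$
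This map preserves distances within each summand, and distances between the summands are already maximal. Hence $(X,d,\alpha)$ is a $\overline{G_A}$-coalgebra.

Suppose that a homomorphism $h$ from $\alpha$ to some $\beta\colon Y\to A\times FY$ identifies $x_1$ and $x_2$. Let $\ell\colon Y\to A$ be the first component of $\beta$. The equation $\beta\circ h=G_Ah\circ\alpha$ gives
$$\ell\circ h\circ\iota=\mathrm{id}_A\qquad\text{and}\qquad F(h\circ\iota)(t_1)=F(h\circ\iota)(t_2).$$
Applying $F\ell$ to the second equality yields $t_1=t_2$, a contradiction. So $x_1$ and $x_2$ are inequivalent, although $d(x_1,x_2)=0$. $\square$
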